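# Inverse Aharonov–Bohm scattering outside arbitrary obstacles: removing the equal-flux and rapid-decay assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scattering operator of a planar magnetic Schrödinger operator determines the total flux exactly, for every smooth obstacle. This removes the equal-flux hypothesis from the uniqueness theorem of Eskin, Isozaki and O'Dell. We also remove its rapid-decay hypothesis, provided that one of the two operators has an electric potential of order $|x|^{-2-\epsilon}$ and no decaying zero-energy solution. The results settle the planar conjectures of Eskin–Isozaki–O'Dell and Eskin–Isozaki.

## 1. Results

An *obstacle* $\mathcal O\subset\mathbb R^2$ is the closure of a nonempty bounded smooth open set such that $\Omega=\mathbb R^2\setminus\mathcal O$ is connected. It may have several components and may be trapping. We use polar coordinates $(r,\theta)$, identify unit vectors with angles, and write $D=-i\nabla$, $D_\theta=-i\partial_\theta$, $H_0=-\Delta$. Let $\Sigma^m$ be the class of smooth functions with $|\partial^\beta f|\le C_\beta r^{m-|\beta|}$ for large $r$ and all $\beta$.

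A Dirichlet operator $H=(D-A)^2+V$ on $\Omega$ is *admissible* if $A,V$ are real and smooth on $\overline\Omega$, and
$$A-a(\theta)\,d\theta\in\Sigma^{-1-\epsilon},\qquad V\in\Sigma^{-1-\epsilon}$$
for some $a\in C^\infty(S^1)$ and $0<\epsilon<1$. The *flux* $\alpha$ is the mean of $a$. The magnetic field is $B=\operatorname{curl}A\in\Sigma^{-2-\epsilon}$. This is the class of [EI], and constant $a$ gives the class of [EIO].

Let $W_\pm=\text{s-lim}_{t\to\pm\infty}e^{itH}1_\Omega e^{-itH_0}$ and $S=W_+^*W_-$, with scattering matrices $S(\lambda)$. Write $H_1\sim H_2$ if $\Omega_1=\Omega_2$, $V_1=V_2$ and $H_2=gH_1g^{-1}$ for a smooth unimodular $g$ that tends to $1$ at infinity. This implies $S_1=S_2$. The inverse problem asks for the converse.

### Previous results

* Nicoleau [N] and Weder [W] recovered $\alpha$ modulo 2, and a rapidly decaying field, outside a convex obstacle.
* Eskin, Isozaki and O'Dell [EIO, Theorem 5.7] proved that $S_1=S_2$ implies $H_1\sim H_2$ under two assumptions: $a_1=a_2$ is constant, and the short-range parts of the coefficients differ by $O(r^{-N})$ for all $N$. They proved equality of the fluxes for a common convex obstacle, non-integer flux and rapidly decaying differences. For non-integer flux they conjectured that $S$ determines $\alpha$, and that for $V=0$ the gauge classes of $A$ and of $S$ correspond bijectively.
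* Eskin and Isozaki [EI] extended these theorems to nonconstant $a$. They conjectured that convexity can be dropped from their Theorem 3.4.
* Ballesteros and Weder [BW] recovered $a$ for certain nonzero rapidly decaying fields, when $V$ is known and the obstacle is a convex set together with finitely many points. Gobin [G] treated radial compactly supported fields outside a disc, at fixed energy.

Rapid decay enters through the support theorem for the Radon transform. That theorem fails at every polynomial rate: for $n\ge2$, the function $\operatorname{Re}(x_1+ix_2)^{-n}$ integrates to zero over every line missing the origin.

### New results

**Theorem 1.** *Let $H_1,H_2$ be admissible, with possibly different obstacles. If $d:=\limsup_{\lambda\to\infty}\|S_1(\lambda)-S_2(\lambda)\|<\sqrt2$, then*
$$|\alpha_1-\alpha_2|\le\frac2\pi\arcsin\frac d2 .$$
*In particular, $S_1=S_2$ implies $\alpha_1=\alpha_2$.*

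The obstacle is essential: a point solenoid has $S=I$ for every even integer flux [R].

Call $H$ *regular at zero* if $H\psi=0$, $\psi|_{\partial\Omega}=0$ and $\psi=O(r^{-\delta})$ for some $\delta>0$ imply $\psi=0$.

**Theorem 2.** *Let $H_1,H_2$ be admissible and $S_1=S_2$. Then $H_1\sim H_2$ in each of the following cases.*

*(a) $B_1-B_2$ and $V_1-V_2$ are $O(r^{-N})$ for all $N$.*

*(b) $V_1\in\Sigma^{-2-\epsilon}$ and $H_1$ is regular at zero. If $\alpha_1\in\mathbb Z$, assume also that $a_1-a_2$ is constant, which is automatic in the class of [EIO].*

Part (a) removes the hypothesis $a_1=a_2$ from the planar theorems of [EIO, EI] and adds nothing in its place. Part (b) removes rapid decay as well. It imposes no spectral condition and no extra decay on $H_2$.

For $V\in\Sigma^{-2-\epsilon}$, regularity at zero is a mild condition. Elliptic estimates give $\nabla\psi=O(r^{-1-\delta})$, so Green's formula has no term at infinity. This has two consequences.

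* If $V\ge0$, then $(D-A)\psi=0$, so $|\psi|$ is constant and $\psi=0$. Thus $H$ is regular at zero.
* If $0\le q\in C_c^\infty(\Omega)$ and $q\ne0$, then $H+tq$ is regular at zero for all but countably many real $t$. Indeed, decaying solutions for distinct $t$ are orthogonal in $L^2(q\,dx)$, and are nonzero there by unique continuation.

**Corollary 3.** *In the class of [EIO], an operator with $0\le V\in\Sigma^{-2-\epsilon}$ is determined by $S$, up to $\sim$, among all operators of the class. The conjectures of [EIO] and [EI] stated above hold, also for integer flux.*

To deduce the conjectures, recall that $S_1$ and $S_2$ are called gauge equivalent when $S_2$ is the scattering operator of a gauge transform $H_3$ of $H_1$. Here the gauge need not tend to 1. Apply Theorem 2 to $H_3$ and $H_2$.

We do not settle uniqueness for pairs satisfying neither (a) nor (b).

**Method.** High energies give magnetic line integrals modulo $2\pi$. We fix the integer by deforming a distant line, through reflected rays, into a ray that retraces itself. For (b), high energies show that $H_1-H_2$, unless it decays rapidly, has a homogeneous leading term invisible to the exterior Radon transform. Low-energy scattering detects this term, because it couples angular momenta on opposite sides of $\alpha$.

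## 2. Tools

Admissibility and the equality $S_1=S_2$ are invariant under a common translation or rotation. When convenient we extend $A,V$ smoothly to $\mathbb R^2$. Unless stated otherwise, $\chi$ is a smooth radial function that vanishes near the obstacles and equals 1 for large $r$. All solutions satisfy the Dirichlet condition. Inner products are linear in the first argument.

If $m$ is bounded and $m(t\xi)\to m_\pm(\xi)$ as $t\to\pm\infty$ for almost every $\xi\in\operatorname{supp}\hat f$, the standard asymptotics of the free group give
$$e^{itH_0}m\,e^{-itH_0}f\to m_\pm(D)f. \tag{1}$$
So if $\Lambda$ is real and $\Lambda(t\xi)\to\Lambda_\infty(\xi)$ as $t\to+\infty$, then
$$S(e^{i\Lambda}He^{-i\Lambda})=e^{i\Lambda_\infty(D)}S(H)e^{-i\Lambda_\infty(-D)}. \tag{2}$$

Taking $\Lambda(r\omega)=\int_r^\infty A(s\omega)\cdot\omega\,ds$ for large $r$ leaves $S$ unchanged. It puts $H$ in the *radial gauge*, where for large $r$
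$$H=-\partial_r^2-\frac1r\partial_r+\frac{(D_\theta-\tilde a)^2}{r^2}+V,\qquad \tilde a=a(\theta)-\int_r^\infty B(s,\theta)s\,ds. \tag{3}$$
If $a_1=a_2$, a common gauge transformation makes $a_1=a_2\equiv\alpha$. It preserves the hypotheses and the conclusion of Theorem 2.

Let $\mathcal B$ be the Agmon–Hörmander space, with norm $\|f\|_{L^2(r<1)}+\sum_{j\ge1}2^{j/2}\|f\|_{L^2(2^{j-1}<r<2^j)}$. Its dual $\mathcal B^*$ has norm equivalent to $\sup_{R>1}R^{-1/2}\|u\|_{L^2(r<R)}$. Write $u\simeq v$ if $R^{-1/2}\|u-v\|_{L^2(r<R)}\to0$. We use the following published results.

**(F1)** [EIO, Theorems 2.4, 3.2, 3.3, 4.4, 4.5 and Lemma 3.8]. In the radial gauge the wave operators exist and are complete. For $\lambda=\kappa^2>0$, the resolvents $R(\lambda\pm i0):\mathcal B\to\mathcal B^*$ are bounded. There is a bounded $\mathcal F(\lambda):\mathcal B\to L^2(S^1)$ with
$$R(\lambda-i0)f\simeq c\,r^{-1/2}e^{-i\kappa r}(\mathcal F(\lambda)f)(-\omega),$$
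$$\mathcal F(\lambda)^*\phi\simeq c'r^{-1/2}\big(e^{-i\kappa r}\phi(-\omega)-ie^{i\kappa r}(S(\lambda)\phi)(\omega)\big).$$
Here $\omega=x/r$, and $c,c'\neq0$ depend only on $\lambda$.

**(F2)** [EIO, Theorem 5.7]. If $S_1=S_2$, the $a_j$ are constant, and $H_1=H_2$ outside a disc, then $H_1\sim H_2$.

**(F3)** [H, Chapter I]. Suppose a continuous function is $O(r^{-N})$ for all $N$ and integrates to zero over all lines missing a closed disc. Then it vanishes outside that disc.

Ballesteros and Weder [BW] observed that the high-energy recovery of $V$ quoted in [EIO, EI] overlooks a term involving $a$. The special case (F2) does not depend on that step, and Lemma 6 below includes the term.

## 3. Reflection and the flux

High-frequency reflection is a classical tool [M], and Eskin used broken rays for the Aharonov–Bohm effect (see [E]). The following version needs no curvature or non-trapping assumption. Put
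$$\mathcal U_kf(x)=kf(k(x-p)),\qquad \Lambda_p(\xi)=\int_0^\infty A(p+s\xi)\cdot\xi\,ds .$$

**Lemma 4.** *Let $\hat f\in C_c^\infty(\mathbb R^2\setminus0)$. The following limits hold in $L^2$ as $k\to\infty$.*

*(i) If all lines $p+\mathbb R\xi$ with $\xi\in\operatorname{supp}\hat f$ miss $\mathcal O$, then*
$$\mathcal U_k^{-1}S\,\mathcal U_kf\to e^{i\Lambda_p(D)}e^{-i\Lambda_p(-D)}f.$$

*(ii) Let $p\in\partial\mathcal O$, $\mathcal O\subset\{(x-p)\cdot\mathbf n\le0\}$ and $\operatorname{supp}\hat f\subset\{\xi\cdot\mathbf n<0\}$. If $\sigma$ denotes reflection in $\mathbf n^\perp$, then*
$$\mathcal U_k^{-1}S\,\mathcal U_kf\to-e^{i\Lambda_p(D)}\sigma e^{-i\Lambda_p(-D)}f.$$

*Proof.* Take $p=0$ and subtract from $A$ the differential of $\int_0^1A(sx)\cdot x\,ds$. By (2), it suffices to treat the resulting potential
$$A=\Big(\int_0^rB(s,\theta)s\,ds\Big)d\theta,$$
for which $\Lambda_p=0$. Now $H=H_0+q_1D_\theta+q_0$ with $|q_i|\le C\langle x\rangle^{-1-\epsilon}$.

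The operator $H^k=k^{-2}\mathcal U_k^{-1}H\mathcal U_k$ on $k\Omega$ has coefficients $k^{-2}q_i(x/k)$. Denote its wave operators by $W_\pm^k$. Since $D_\theta$ commutes with $H_0$, non-stationary phase gives
$$\int\big\|k^{-2}\big(q_1(x/k)D_\theta+q_0(x/k)\big)e^{-itH_0}f\big\|\,dt\le Ck^{-2}\int\langle t/k\rangle^{-1-\epsilon}dt=O(1/k). \tag{4}$$

(i) Choose $\chi$ vanishing near $\mathcal O$, with $1-\chi$ compactly supported away from the double cone $\mathbb R\cdot\operatorname{supp}\hat f$. On the support of $1-\chi(x/k)$, the function $e^{-itH_0}f$ and its gradient are $O((k+|t|)^{-N})$. Cook's formula with the cutoff $\chi(x/k)$, together with (4), gives $W_\pm^kf\to f$. As $W_+^k$ is isometric, $(W_+^k)^*W_-^kf\to f$.

(ii) Take $\mathbf n=(0,1)$. Let $H_\Pi$ be the Dirichlet Laplacian on $\Pi=\{x_2>0\}$. We first show that
$$e^{-itH^k}h\to e^{-itH_\Pi}h\qquad(h\in L^2(\Pi)). \tag{5}$$
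We have $\Pi\subset k\Omega$, and every compact subset of $\{x_2<0\}$ eventually lies in $k\mathcal O$. The potentials of $H^k$ tend uniformly to zero.

For $h\in L^2(\mathbb R^2)$, the functions $w_k=(H^k\mp i)^{-1}1_{k\Omega}h$, extended by zero, are bounded in $H^1$. Every weak limit lies in $H_0^1(\Pi)$ and equals $(H_\Pi\mp i)^{-1}1_\Pi h$. The identity $\|w_k\|^2=|\operatorname{Im}(w_k,h)|$ makes the convergence strong in $L^2$. By Stone–Weierstrass, $F(H^k)\oplus0\to F(H_\Pi)\oplus0$ strongly for all $F\in C_0(\mathbb R)$. This implies (5).

Put $g=-\sigma f$ and $u(t)=1_\Pi e^{-itH_0}(f+g)$. By odd reflection, $u(t)=e^{-itH_\Pi}u(0)$. The $H^1(\{x_2<2\})$ norms of $e^{itH_0}f$ and $e^{-itH_0}g$ decay rapidly as $t\to+\infty$. Apply Cook's formula with a cutoff in $x_2$ that vanishes for $x_2<1$ and equals 1 for $x_2>2$. With (4), this gives
$$\|W_-^kf-e^{-iTH^k}u(-T)\|+\|W_+^kg-e^{iTH^k}u(T)\|\le C/k+C/T .$$
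Let $k\to\infty$, using (5), and then let $T\to\infty$. Both $W_-^kf$ and $W_+^kg$ tend to $u(0)$. Hence $(W_+^k)^*W_-^kf\to g$. ∎

**Proof of Theorem 1.** Fix any centre. Let $\mathcal D$ be the smallest closed disc with that centre containing both obstacles. Choose $p\in\partial\mathcal D$ in one of them, say $\mathcal O_1$, and let $\mathbf n$ be the outer normal at $p$. For $f$ as in Lemma 4,
$$\limsup_{k\to\infty}\|(S_1-S_2)\mathcal U_kf\|\le d\|f\|. \tag{6}$$

Suppose $p\notin\mathcal O_2$. Then the tangent line at $p$, and all nearby lines through $p$, miss $\mathcal O_2$. Choose $\hat f\neq0$ supported in such directions, with $\xi\cdot\mathbf n<0$. Part (ii) applies to $H_1$ and part (i) to $H_2$. The two limits have norm $\|f\|$ and disjoint Fourier supports, so (6) gives $d\ge\sqrt2$. This contradiction shows that $p\in\mathcal O_1\cap\mathcal O_2$.

Consider all lines missing $\mathcal D$ and all rays specularly reflected at $p$. For such a path $\gamma$, put $I(\gamma)=\int_\gamma(A_1-A_2)$. The phases in Lemma 4 are exactly the integrals of $A$ along these paths; for a line, we apply (i) at one of its points. Concentrating $\hat f$ near one direction in (6) gives
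$$|e^{iI(\gamma)}-1|\le d .$$

The normally incident ray retraces itself, so it has $I=0$. Open this ray continuously into the tangent line at $p$, and then move that line outside $\mathcal D$. The function $I$ is continuous along the deformation. Since $d<2$, it follows that $|I|\le2\arcsin(d/2)$ on the whole family. Sending lines to infinity gives
$$\Big|\int_\theta^{\theta+\pi}(a_1-a_2)\Big|\le2\arcsin(d/2)\quad\text{for all }\theta .$$
Add the estimates for $\theta=0$ and $\theta=\pi$. ∎

From now on $S_1=S_2$, and $\alpha$ is the common flux. The case $d=0$ of the proof gives the following.

**Corollary 5.** *For every $\mathcal D$ and $p$ as above, $\int_\gamma(A_1-A_2)=0$ for all lines missing $\mathcal D$ and all rays reflected at $p$. Moreover $a_1-a_2=\varphi'$ for a $\pi$-periodic function $\varphi$.*

Differentiating under parallel displacement shows that $B_1-B_2$ integrates to zero over these lines. Both obstacles contain a small disc tangent to $\partial\mathcal D$ at $p$. We may therefore place the origin in the interior of both.

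## 4. The next high-energy term, and proof of Theorem 2(a)

The next lemma is a form of the second-order expansions of [N, BW]. We prove it by the method of Enss and Weder [EW]. Use any positively oriented orthonormal coordinates $(s,y)$, with $\theta=0$ on the positive $s$-axis. Let both obstacles lie in $\{r<R\}$, and put $b_j(s,y)=\int_{-\infty}^sB_j(s',y)\,ds'$.

**Lemma 6.** *For $y>R$,*
$$\int_{\mathbb R}\big(V_1-V_2+b_1^2-b_2^2\big)\,ds+2(a_1-a_2)(0)\int_{\mathbb R}B_1\,ds=0. \tag{7}$$

*Proof.* First consider one operator. Put
$$\Lambda_\pm=-\int_s^{\pm\infty}A_s\,ds',\qquad b_\pm=-\int_s^{\pm\infty}B\,ds',\qquad Q_\pm=(D_y-b_\pm)^2-D_y^2+V .$$
Then $e^{-i\Lambda_\pm}He^{i\Lambda_\pm}=H_0+Q_\pm$. The coefficients of $Q_\pm$ are bounded, and are $O(\langle s\rangle^{-1-\epsilon})$ for $\pm s>0$. Let $J_\pm=\chi e^{i\Lambda_\pm}$, with $\chi=1$ for $r\ge R$.

Take $f=f_1(s)f_2(y)$ with $\hat f_1\in C_c^\infty(-1,1)$ and $f_2\in C_c^\infty(R,\infty)$. Set $f^k=e^{iks}f$ for $k\ge2$. By (1),
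$$Z_\pm f^k:=\lim_{t\to\pm\infty}e^{itH}J_\pm e^{-itH_0}f^k=W_\pm e^{im_\pm(D)}f^k,$$
where $m_+(\xi)=\int_0^{\arg\xi}a(\theta)\,d\theta$ and $m_-(\xi)=\int_0^{\arg\xi}a(\theta+\pi)\,d\theta$. With $t=\tau/2k$, Cook's formula reads
$$Z_\pm f^k=J_\pm f^k+\frac i{2k}\int_0^{\pm\infty}e^{itH}e^{i\Lambda_\pm}\big(\chi Q_\pm+[H_0+Q_\pm,\chi]\big)e^{-itH_0}f^k\,d\tau. \tag{8}$$

We have $e^{-itH_0}f^k=e^{iks-ik^2t}(e^{-itH_0}f)(s-\tau,y)$. Uniformly in $k$, the factor $(e^{-itD_s^2}f_1)(s-\tau)$ has $H^1$ norm $O(\langle\tau\rangle^{-N})$ on $|s-\tau|\ge\frac34|\tau|$. By Taylor's formula, $e^{-itD_y^2}f_2$ has $H^1$ norm $O(t^2)$ on $y<R$. Hence the commutator term in the integrand of (8) has norm $O(k^{-1}\langle\tau\rangle^{-2})$. The other term has norm $O(\langle\tau\rangle^{-1-\epsilon})$.

For fixed $\tau$ and a Schwartz function $h$ supported in $y>R$, Duhamel's formula gives
$$e^{itH}J_\pm e^{iks}h=e^{ik^2t}J_\pm e^{iks}h(s+\tau,y)+o(1).$$
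Apply this with $h=Q_\pm[f(\cdot-\tau,\cdot)]$ and use dominated convergence in (8). Also,
$$e^{-im_\pm(D)}f^k=f^k-ia_\pm k^{-1}(D_yf)^k+O(k^{-2}),$$
where $a_+=a(0)$ and $a_-=a(\pi)$. We obtain, in $L^2$,
$$W_\pm f^k=e^{iks+i\Lambda_\pm}\Big[f+\frac i{2k}\Big(\int_s^{\pm\infty}Q_\pm\,ds'\Big)f-\frac{ia_\pm}kD_yf\Big]+o(1/k). \tag{9}$$
Only the coefficients of $Q_\pm$ are integrated here.

For $y>R$, the function $\Phi(y)=\Lambda_--\Lambda_+$ is the same for both operators, by Corollary 5. It satisfies $\Phi'=-\int B\,ds$, and
$$e^{-i\Phi}Q_+e^{i\Phi}=Q_-+D_y^2-(D_y+\Phi')^2 .$$
Take $f_2$ real and $g=e^{i\Phi}f$. Then $(D_yf,f)=0$ and $(g,D_yg)=(\Phi'f,f)$. Insert (9) into $(Sf^k,g^k)=(W_-f^k,W_+g^k)$, and subtract the formulas for the two operators. The coefficient of $-i/2k$ is
$$\|f_1\|^2\int f_2(y)^2\Big[\int(V_1-V_2+b_1^2-b_2^2)\,ds-2(a_1-a_2)(0)\Phi'(y)\Big]dy .$$
It vanishes for every $f_2$, which proves (7). ∎

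**Proof of Theorem 2(a).** Let $\mathcal D,p,\mathbf n$ be as in Section 3. By (F3), $B_1=B_2$ outside $\mathcal D$. The fluxes agree, so $A_1-A_2=dL$ there. After adjusting a constant, $L-\varphi(\theta)\to0$ at infinity.

The reflected rays in Corollary 5 now give $\varphi(\mathbf n+\vartheta)=\varphi(\mathbf n-\vartheta)$ for $|\vartheta|<\pi/2$. Hence $\varphi'(\mathbf n)=0$. If the centre of $\mathcal D$ is $-t\omega$ and $t\to\infty$, then $\mathbf n\to\omega$. Therefore $\varphi'\equiv0$, that is, $a_1=a_2$.

By (7) and (F3), $V_1=V_2$ for large $r$. By (3), the operators agree near infinity in the radial gauge. Normalize to $a_j\equiv\alpha$ and apply (F2). ∎

The rest of the paper shows that, when $S_1=S_2$, hypothesis (b) implies hypothesis (a).

## 5. Functions with small line integrals

The null space of the exterior Radon transform is classical [Q]. We need an asymptotic version. Write $\mathcal Rf(p,\omega)=\int f(p\omega+s\omega^\perp)\,ds$, where $p$ is now a real number. For functions on $S^1$, hats denote Fourier coefficients.

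**Lemma 7.** *Let $f\in\Sigma^{-1-\epsilon}$ be smooth on $\mathbb R^2$, and let $\mu>2$ be a non-integer. Suppose that*
$$|\partial_p^i\partial_\omega^j\mathcal Rf|\le C_{ij}\,p^{1-\mu-i}\quad\text{for large $p$ and all }i,j. \tag{10}$$
*Then $f-\sum_{2\le n<\mu}r^{-n}f_n(\theta)\in\Sigma^{-\mu}$ for smooth functions $f_n$. Moreover $\hat f_n(m)=0$ unless $|m|\in\{n,n+2,n+4,\dots\}$.*

*Proof.* The Fourier transform of $f$ is in $L^2$. It is smooth away from 0, and decays rapidly at infinity with all derivatives. For $\tau>0$ we have the slice formula
$$\hat f(\tau\omega)=c\int e^{-i\tau p}\mathcal Rf(p,\omega)\,dp.$$
To justify it, cut off $f$ smoothly at radius $N\to\infty$. The Radon transforms converge uniformly. The Fourier transforms converge locally uniformly away from 0, because the Laplacians converge in $L^1$.

Split the integral smoothly at $|p|\sim1/\tau$, using Taylor's formula inside and integration by parts outside. By (10), for $0<\tau\le1$,
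$$\hat f(\tau\omega)=\sum_{0\le j<\mu-2}\tau^jg_j(\omega)+e(\tau,\omega),\qquad|\partial_\tau^i\partial_\omega^je|\le C_{ij}\tau^{\mu-2-i},$$
with smooth $g_j$. Multiply by a cutoff equal to 1 near $\tau=0$ and invert the Fourier transform. For large $r$, the $j$th term gives a smooth homogeneous function of degree $-2-j$, up to a rapidly decreasing error. The remainder gives an element of $\Sigma^{-\mu}$, by dyadic decomposition in $\tau$.

Comparing powers of $p$ in (10) shows that each $r^{-n}f_n$ has zero integral over all lines missing 0. Thus
$$0=\hat f_n(m)\int_{-\pi/2}^{\pi/2}e^{im\vartheta}\cos^{n-2}\vartheta\,d\vartheta=\hat f_n(m)\,\frac{2^{2-n}\pi\,\Gamma(n-1)}{\Gamma(\frac{n+m}2)\Gamma(\frac{n-m}2)} .$$
This gives the last assertion. ∎

We combine this lemma with the following observation.

**(∗)** *If $B_1-B_2\in\Sigma^{-q}$ with $q>2$, then $\int(b_1^2-b_2^2)\,ds$, as a function of the line, satisfies the estimates (10) with $\mu=q+\epsilon$.*

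Indeed, $B_1-B_2$ has zero integral over distant lines, so $b_1-b_2$ can be computed by integrating from either end. Hence $b_1-b_2=O((p+|s|)^{1-q})$, while $b_1+b_2=O(p^{-1-\epsilon})$. Each $p$-derivative gains a factor $1/p$. Each $\omega$-derivative replaces $B_j$ by $\partial_\theta B_j$, which has the same properties.

Now assume (b). The last term of (7) satisfies (10) with $\mu=2+\epsilon$. Therefore so does $\mathcal R(V_1-V_2)$, and Lemma 7 gives
$$V_j-r^{-2}v_j(\theta)\in\Sigma^{-2-\epsilon},\qquad v_1=0, \tag{11}$$
for some real $v_2\in C^\infty(S^1)$.

## 6. The scale-invariant terms agree

A term $r^{-2}v_2(\theta)$ can have zero line integrals, as noted in [WY]. We exclude it at low energy.

**Lemma 8.** *Under (b), $v_2=0$ and $a_1=a_2$.*

*Proof.* Use the radial gauge, and let $P_j=(D_\theta-a_j)^2+v_j$ on $S^1$. We claim that
$$P_je_j=\nu_j^2e_j,\quad\nu_j>2\ \ (j=1,2),\quad(e_1,e_2)\ne0\quad\Longrightarrow\quad\nu_1-\nu_2\in2\mathbb Z. \tag{12}$$

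Drop the index $j$, fix $0\ne\phi\in C_c^\infty(0,\infty)$, and put
$$u(t,x)=e(\theta)h(t,r),\qquad h(t,r)=\int_0^\infty e^{-it\kappa^2}J_\nu(\kappa r)\phi(\kappa)\kappa\,d\kappa .$$
This solves $i\partial_tu=(-\partial_r^2-r^{-1}\partial_r+r^{-2}P)u$ and has constant $L^2$ norm. The large-argument asymptotics of $J_\nu$ give $\|u(t)-e^{-itH_0}f_\pm\|\to0$ as $t\to\pm\infty$, where
$$\hat f_\pm(\kappa\omega)=e^{\mp i\pi\nu/2}\phi(\kappa)e(\pm\omega).$$

Integration by parts gives $|h|+r|\partial_rh|\le C_Nr^\nu\langle t\rangle^{-N}$ for $r\le1$, and $h=O(\langle t\rangle^{-N})$ for $1\le r\le c|t|$. Hence $\int\|r^{-2-\epsilon}h(t)\|_{L^2(r\,dr)}\,dt<\infty$.

Let $u^\eta(t,x)=\eta u(\eta^2t,\eta x)$ and $f^\eta_\pm(x)=\eta f_\pm(\eta x)$. By (3), (11) and scaling,
$$\|W_+f_+^\eta-W_-f_-^\eta\|\le\int\|(i\partial_t-H)\chi u^\eta\|\,dt\le C(\eta^\epsilon+\eta^{\nu-1}).$$
Thus $Sf_-^\eta=f_+^\eta+o(1)$ as $\eta\to0$. Since $S_1=S_2$ is unitary, $(f_{-,1},f_{-,2})=(f_{+,1},f_{+,2})$. This says $(e^{i\pi(\nu_1-\nu_2)}-1)(e_1,e_2)=0$, which proves (12).

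Choose $\varphi_j$ with $\varphi_j'=a_j-\alpha$. The operator $(D_\theta-a_j)^2$ has eigenfunctions $e^{il\theta+i\varphi_j}$ and eigenvalues $(l-\alpha)^2$, $l\in\mathbb Z$. An eigenfunction of $P_2$ with a large eigenvalue cannot lie in the finite-dimensional span of the eigenfunctions of $P_1$ with $|l-\alpha|\le2$. By (12), the square roots of all large eigenvalues of $P_2$ therefore lie in the uniformly discrete set $(\mathbb Z+\alpha)\cup(\mathbb Z-\alpha)$.

By min–max, the $n$th eigenvalues of $P_1$ and $P_2$ differ by at most $\|v_2\|_\infty$. Their square roots thus differ by $o(1)$, and so coincide for large $n$. It follows that $\operatorname{tr}(e^{-tP_2}-e^{-tP_1})$ is an entire function of $t$. On the other hand, the standard heat expansion on the circle gives
$$\operatorname{tr}(e^{-tP_2}-e^{-tP_1})=(4\pi t)^{-1/2}\Big(-t\int v_2+\frac{t^2}2\int v_2^2+O(t^3)\Big).$$
Both displayed coefficients must vanish, so $v_2=0$.

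If $\alpha\in\mathbb Z$, then $a_1=a_2$ by hypothesis and Theorem 1. Let $\alpha\notin\mathbb Z$. By Corollary 5, $G=e^{i(\varphi_1-\varphi_2)}$ has only even Fourier modes. Write an even integer $m$ with $|m|\ge6$ as $l_2-l_1$, where the numbers $l_j-\alpha$ have opposite signs and moduli $\nu_j>2$. Then
$$\nu_1-\nu_2=\pm(l_1+l_2-2\alpha)\notin2\mathbb Z,$$
so (12) gives $\hat G(m)=0$. Thus $G$ is a unimodular trigonometric polynomial, hence a monomial. Its winding number is zero, so it is constant and $a_1=a_2$. ∎

We may now assume that each of the two operators has, for large $r$, the form
$$H=H_\alpha+E,\qquad H_\alpha=-\partial_r^2-\frac1r\partial_r+\frac{(D_\theta-\alpha)^2}{r^2},\qquad E=q_1D_\theta+q_0,\quad q_i\in\Sigma^{-2-\epsilon}. \tag{13}$$

## 7. Solutions of small energy

Let $\mathcal I=\{|l-\alpha|:l\in\mathbb Z\}$, and let $\mu>0$ with $\mu\notin\mathcal I$. On $\mathbb R^2\setminus0$ define
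$$\|u\|_{\mathcal X}=\big\|r^{-1-\mu}(|u|+r|\nabla u|)\big\|_{L^2(r<1)}+\big\|1_{r>1}(|u|+|\nabla u|)\big\|_{\mathcal B^*},$$
$$\|F\|_{\mathcal Y}=\|r^{1-\mu}F\|_{L^2(r<1)}+\|1_{r>1}F\|_{\mathcal B}.$$

**Lemma 9.** *The differential operator $H_\alpha-1$ on $\mathbb R^2\setminus0$ has a bounded right inverse $\mathcal Y\to\mathcal X$.*

*Proof.* In the variable $\log r$, the operator $r^{2-\mu}H_\alpha r^\mu$ is the Fourier multiplier $(l-\alpha)^2-(\mu+i\tau)^2$. Its modulus is at least $c(1+l^2+\tau^2)$. So $H_\alpha$ has a right inverse $G_0$ with
$$\sum_{|\beta|\le2}\|r^{|\beta|-1-\mu}\partial^\beta G_0F\|\le C\|r^{1-\mu}F\|. \tag{14}$$

Let $G_\infty$ be the outgoing resolvent at energy 1 of the Dirichlet operator $H_\alpha$ on $r>1/2$, given by (F1). Take radial cutoffs $\zeta_0$ and $\zeta_\infty$, equal to 1 on $r\le1$ and $r\ge1$ respectively, and supported in $r<2$ and $r>3/4$ respectively. Then
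$$(H_\alpha-1)\big(\zeta_0G_01_{r<1}+\zeta_\infty G_\infty1_{r>1}\big)=I+K,$$
$$K=([H_\alpha,\zeta_0]-\zeta_0)G_01_{r<1}+[H_\alpha,\zeta_\infty]G_\infty1_{r>1}.$$
By (14) and elliptic estimates, this parametrix is bounded from $\mathcal Y$ to $\mathcal X$, and $\|D_\theta KF\|_{\mathcal Y}\le C\|F\|_{\mathcal Y}$. All these operators commute with rotations. Hence $\|K\|\le1/2$ on the angular modes $|l|>N$, for $N$ large. A Neumann series gives the right inverse on those modes.

On each of the finitely many remaining modes, put $\nu=|l-\alpha|$ and
$$u(r)=\frac\pi2\Big(J_\nu(r)\int_{r_0}^rY_\nu(s)F(s)s\,ds-Y_\nu(r)\int_0^rJ_\nu(s)F(s)s\,ds\Big).$$
Here $r_0=0$ if $\nu<\mu$, and $r_0=1$ if $\nu>\mu$. For $r\le1$, the kernels taking $s^{2-\mu}F$ to $r^{-\mu}u$ and to $r^{1-\mu}u'$, with respect to $ds/s$, are $O(e^{-c|\log(r/s)|})$. When $\nu=0$, this is seen by combining the two integrals, which gives a Bessel kernel of size $O(1+\log(r/s))$. Young's inequality proves the required bound on $r\le1$. For $r\ge1$, both integrals are $O(\|F\|_{\mathcal Y})$, and the Bessel functions and their derivatives are $O(r^{-1/2})$. ∎

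Define the rescaled norms
$$\|u\|_{\mathcal X_\kappa}=\|\kappa^\mu u(\cdot/\kappa)\|_{\mathcal X},\qquad\|F\|_{\mathcal Y_\kappa}=\|\kappa^{\mu-2}F(\cdot/\kappa)\|_{\mathcal Y}.$$
On $r<1/\kappa$ their weights do not depend on $\kappa$. Functions on $\Omega$ are extended by zero; recall that $0$ is interior to $\mathcal O$.

**Proposition 10.** *Let $H$ satisfy (13), and let $\nu=|l-\alpha|>0$. Assume that $H$ is regular at zero or that $\nu\ge2$. Then there is $\mu\in(0,\nu)$ such that, for all small $\kappa>0$, there are functions $U,\psi$ with*
$$H\psi=0,\qquad(H-\kappa^2)U=\psi,\qquad U=\chi\,\kappa^{-\nu}J_\nu(\kappa r)e^{il\theta}+w,$$
*where $\|w\|_{\mathcal X_\kappa}\le C$ and $|\psi|\le Cr^{-7/4}$ uniformly in $\kappa$. If $H$ is regular at zero, then $\psi=0$.*

*Proof.* Choose $\delta,\mu\notin\mathcal I$ with $\max(0,\nu-\epsilon)<\delta<\mu<\nu$. If $\nu\ge2$, require also $\delta>7/4$.

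*Step 1: zero energy.* Consider
$$H:\{w:\ r^{|\beta|-1-\delta}\partial^\beta w\in L^2(\Omega)\text{ for }|\beta|\le2,\ w|_{\partial\Omega}=0\}\longrightarrow\{F:\ r^{1-\delta}F\in L^2(\Omega)\}.$$
As in the standard weighted theory [LM], glue the inverse (14), with weight $\delta$, to a local Dirichlet parametrix. This gives a right inverse modulo a compact operator, since $E$ has lower order and extra decay. So the range is closed and has finite codimension. Its annihilator is
$$\mathcal N=\{\psi:\ H\psi=0,\ \psi|_{\partial\Omega}=0,\ r^{\delta-1}\psi\in L^2\}.$$
Elliptic estimates on dyadic annuli give $\psi=O(r^{-\delta})$ for $\psi\in\mathcal N$. Thus either $\mathcal N=0$, or $\delta>7/4$ and $\mathcal N\subset L^2$.

Given $F_1\in L^2$ of bounded support, let $-\psi$ be its orthogonal projection onto $\mathcal N$. Then $Hw_0=F_1+\psi$ has a solution in the space above, depending linearly and boundedly on $F_1$.

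*Step 2: uniform solvability.* We show that for $F\in\mathcal Y_\kappa$ on $\Omega$ there are $w$ and $\psi\in\mathcal N$ with
$$(H-\kappa^2)w=F+\psi,\qquad\|w\|_{\mathcal X_\kappa}+\|\psi\|\le C\|F\|_{\mathcal Y_\kappa}. \tag{15}$$

By scaling Lemma 9, $H_\alpha-\kappa^2$ has a uniformly bounded right inverse $G_\kappa:\mathcal Y_\kappa\to\mathcal X_\kappa$. By (13), $E_R=1_{r>R}E$ has norm at most $CR^{-\epsilon}$ from $\mathcal X_\kappa$ to $\mathcal Y_\kappa$ when $\kappa\le1/R$. Fix $R$ large. Then
$$w_1=G_\kappa(I+E_RG_\kappa)^{-1}F$$
solves $(H-\kappa^2)w_1=F$ on $r>R$.

Let $\chi_R$ vanish for $r<2R$ and equal 1 for $r>3R$. For small $\kappa$, the function $F_1=F-(H-\kappa^2)\chi_Rw_1$ is supported in $r\le3R$ and satisfies $\|F_1\|\le C\|F\|_{\mathcal Y_\kappa}$. Take $w_0,\psi$ from Step 1. Let $\zeta=\zeta(\kappa r)$ be a cutoff equal to 1 for $\kappa r\le1/2$ and to 0 for $\kappa r\ge1$. Then $w=\chi_Rw_1+\zeta w_0$ obeys the bound in (15), and
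$$(H-\kappa^2)w=F+\psi+\mathcal EF,\qquad\mathcal EF=[H,\zeta]w_0-\kappa^2\zeta w_0+(\zeta-1)\psi .$$

The first two terms of $\mathcal EF$ have $\mathcal Y_\kappa$ norm $O(\kappa^{\mu-\delta})\|F\|_{\mathcal Y_\kappa}$. The third occurs only when $\delta>7/4$. In that case $1_{r>1}r^{-\delta}\in\mathcal B$, and its norm is $O(\kappa^{\mu+\delta-2})\|F\|_{\mathcal Y_\kappa}$. Thus $\|\mathcal E\|\le1/2$ for small $\kappa$. Applying the construction to $(I+\mathcal E)^{-1}F$ proves (15).

*Step 3.* Apply (15) to $F=-(H-\kappa^2)\big(\chi\kappa^{-\nu}J_\nu(\kappa r)e^{il\theta}\big)$. We have
$$|F|\le Cr^{\nu-2-\epsilon}\quad(r\le1/\kappa),\qquad|F|\le C\kappa^{-\nu}r^{-2-\epsilon}(\kappa r)^{-1/2}\quad(r\ge1/\kappa).$$
Since $\mu>\nu-\epsilon$, these bounds give $\|F\|_{\mathcal Y_\kappa}\le C$. ∎

## 8. Proof of Theorem 2(b)

Both operators satisfy (13). Put $T=H_1\chi-\chi H_2$, which is a first-order operator.

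**Lemma 11.** *If $u_j\in\mathcal B^*$ and $(H_j-\lambda)u_j=0$ with $\lambda>0$, then $(Tu_2,u_1)=0$.*

*Proof.* First consider one operator, and let $u\in\mathcal B^*$ solve $(H-\lambda)u=0$. Elliptic estimates give $\nabla u\in\mathcal B^*$. We claim that
$$v\simeq0,\quad(H-\lambda)v\in\mathcal B\quad\Longrightarrow\quad((H-\lambda)v,u)=0. \tag{16}$$
Indeed, if $\zeta_R$ is a cutoff at radius $R$, then
$$((H-\lambda)v,\zeta_Ru)=(v,[H,\zeta_R]u)=o(R^{1/2})\,O(R^{-1/2}).$$

If $\mathcal F(\lambda)f=0$, then $R(\lambda-i0)f\simeq0$ by (F1), so $(f,u)=0$ by (16). By (F1) again, $\mathcal F(\lambda)^*$ is bounded below. The closed range theorem therefore gives $u\in\operatorname{Ran}\mathcal F(\lambda)^*$.

Write $u_2=\mathcal F_2(\lambda)^*\phi$, and put $v=\chi u_2-\mathcal F_1(\lambda)^*\phi$. Since $S_1(\lambda)=S_2(\lambda)$, (F1) gives $v\simeq0$. Also $(H_1-\lambda)v=Tu_2\in\mathcal B$. Apply (16). ∎

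Write $B=B_1-B_2$ and $V=V_1-V_2$. We prove by induction that
$$B,V\in\Sigma^{-n-\epsilon}\quad\text{for all integers }n\ge2. \tag{17}$$
The case $n=2$ follows from (11) and Lemma 8. Let $n\ge3$, and assume (17) for $n-1$.

**The leading terms.** Lemma 7 gives $B-r^{-n}\beta(\theta)\in\Sigma^{-n-\epsilon}$ for some smooth $\beta$. In particular $B\in\Sigma^{-n}$. Since $a_1=a_2$, formula (7), observation (∗) and Lemma 7 then give $V-r^{-n}v(\theta)\in\Sigma^{-n-\epsilon}$. The real functions $\beta$ and $v$ contain only the Fourier modes $\pm m$ with $m\in\{n,n+2,\dots\}$.

Put $c=-\beta/(n-2)$. By (3), for large $r$,
$$T=r^{-n}\big[v-(D_\theta-\alpha)c-c(D_\theta-\alpha)\big]+t_1D_\theta+t_0,\qquad t_i\in\Sigma^{-n-\epsilon}. \tag{18}$$
Fix an integer $m\ge n$. We must show that $\hat v(m)=\hat c(m)=0$.

**Choice of angular momenta.** For each sign $\pm$, choose the integer $l_2$ for which
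$$\nu_2:=\pm(l_2-\alpha)\in\Big[\frac{m+n}2-1,\ \frac{m+n}2\Big).$$
Set $l_1=l_2\mp m$ and $\nu_1=m-\nu_2$. Then $\nu_1=\mp(l_1-\alpha)>0$, and
$$\nu_2\ge n-1\ge2,\qquad d_\pm:=\nu_2-\nu_1\in[n-2,n),\qquad l_1+l_2-2\alpha=\pm d_\pm. \tag{19}$$

Apply Proposition 10 to $(H_1,l_1)$, using regularity at zero. This gives $U_1$ with $(H_1-\kappa^2)U_1=0$. Apply it to $(H_2,l_2)$, using $\nu_2\ge2$. This gives $U_2$ and $\psi$, and $u_2=U_2+\kappa^{-2}\psi$ solves $(H_2-\kappa^2)u_2=0$.

Since $T\psi=H_1\chi\psi$, formula (16) gives $(T\psi,U_1)=\kappa^2(\chi\psi,U_1)$. Lemma 11 now yields
$$(TU_2,U_1)+(\chi\psi,U_1)=0. \tag{20}$$

**The limit $\kappa\to0$.** By Proposition 10, the functions $\tilde U_j=\kappa^{\nu_j}U_j(\cdot/\kappa)$ converge to $J_{\nu_j}(r)e^{il_j\theta}$ in $H^1_{\rm loc}(\mathbb R^2\setminus0)$. Fix $R$ large. On an annulus $\rho<r<2\rho$ with $\rho\ge\kappa R$, the root mean square of $|\tilde U_j|+\min(r,1)|\nabla\tilde U_j|$ is at most
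$$C\min(\rho^{\nu_j},\rho^{-1/2}). \tag{21}$$
The unscaled $U_j$ are bounded in $H^1(\Omega_j\cap\{r<R\})$.

Multiply (20) by $\kappa^{m+2-n}$. Summing (21) over dyadic annuli against $|\psi|\le Cr^{-7/4}$ gives $(\chi\psi,U_1)=O(\kappa^{-\nu_1-1/4})$. So the second term becomes
$$O(\kappa^{\nu_2+7/4-n})=O(\kappa^{3/4}).$$

In the first term, the region $r<R$ contributes $O(\kappa^{m+2-n})=O(\kappa^2)$. After rescaling, the annulus of radius $\rho\ge\kappa R$ contributes at most $C\min(\rho^{m+2-n},\rho^{2-n})$, by (18) and (21). These bounds are summable over dyadic $\rho$, because $m\ge n\ge3$. We may therefore pass to the limit, and obtain
$$\big[\hat v(l_1-l_2)-(l_1+l_2-2\alpha)\hat c(l_1-l_2)\big]\int_0^\infty r^{1-n}J_{\nu_1}(r)J_{\nu_2}(r)\,dr=0 .$$

By the Weber–Schafheitlin formula [Wa, §13.41], the integral equals
$$\frac{\Gamma(n-1)\,\Gamma(\frac{m-n}2+1)}{2^{n-1}\,\Gamma(\frac{m+n}2)\,\Gamma(\frac{n+d_\pm}2)\,\Gamma(\frac{n-d_\pm}2)} .$$
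This is positive by (19). The two choices of sign therefore give
$$\hat v(-m)=d_+\hat c(-m),\qquad\hat v(m)=-d_-\hat c(m).$$
Since $v$ and $c$ are real, conjugating the first equation gives $\hat v(m)=d_+\hat c(m)$. Hence $(d_++d_-)\hat c(m)=0$. As $d_\pm\ge1$, we conclude that $\hat c(m)=\hat v(m)=0$.

Thus $\beta=v=0$, which proves (17). Hypothesis (a) therefore holds, and Theorem 2(a) gives $H_1\sim H_2$. ∎
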